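# Cubic sub-equations, new exact solutions and non-hyperelliptic limit cycles of the Liénard equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe all polynomial Liénard equations that admit a first-order sub-equation of degree three in the derivative, and show that every trigonal algebraic curve occurs in this way. For a quintic force with quadratic damping we obtain exact solitary waves, kinks and periodic solutions that satisfy no sub-equation of lower degree. The periodic solutions are, to our knowledge, the first non-hyperelliptic algebraic limit cycles of a polynomial Liénard equation. Applications to three nonlinear wave equations are given.

## 1. Introduction

Travelling waves of many nonlinear partial differential equations are governed by the Liénard equation
$$\ddot a+f(a)\,\dot a+g(a)=0,\tag{1}$$
where $f,g$ are polynomials and a dot denotes $d/d\xi$. Exact solutions are usually obtained from a *sub-equation*, that is, a polynomial relation $F(a,\dot a)=0$ compatible with (1). Geometrically, this is an invariant algebraic curve in the phase plane [1]. By its *degree* we mean its degree in $\dot a$.

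Xu [2] gave eight families of hyperbolic, trigonometric and elliptic solutions of
$$\ddot a+la+ma^3+na^5=0,\tag{2}$$
and applied them to the Pochhammer–Chree, Kundu and long-short wave equations. All of them satisfy the sub-equation $\dot a^2=E-la^2-\frac m2a^4-\frac n3a^6$. This can be solved by Weierstrass functions for every $E$ [3, 4], so solutions of a new kind can arise only when (2) is enlarged, for instance by damping.

With damping, the sub-equations of degree two are well understood. They are the hyperelliptic curves [5]
$$(\dot a-S(a))^2=H(a),\qquad f=-S'-\frac{SH'}{2H},\qquad g=-SS'-fS-\frac{H'}2,\tag{3}$$
where a prime denotes $d/da$. For example, $S=ca(4-a^2)/4$ and $H=4-a^2$ give Wilson's limit cycle of a quintic equation with quadratic damping [6]. Limit cycles on the curves (3) have been studied extensively [5, 7, 8, 9].

Much less is known in higher degree. Demina found such curves for some low degrees of $f$ and $g$ [10, 11], and their degree is unbounded for quadratic Liénard equations [12]. Giné and Llibre showed that the four leading coefficients of $F$ determine $f$ and $g$ [13]. As far as we know, however, every algebraic limit cycle reported for (1) lies on a curve (3). It is natural to ask whether this is necessary, especially for a quintic force.

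We show that it is not. Theorem 1 reduces the cubic sub-equations to a divisibility condition on two polynomials. Theorems 2 and 3 give new solitary, kink and periodic solutions for a quintic force. Theorem 4 shows that every trigonal curve is a sub-equation of some equation (1), and that its ovals can be made limit cycles.

These results are proved in Section 2. Section 3 contains the applications and Section 4 the conclusions.

## 2. New exact solutions of the Liénard equation

Put $y=\dot a$ and $X=y\,\partial_a-(fy+g)\,\partial_y$. A sub-equation is a squarefree polynomial $F(a,y)$ such that $XF=KF$ for some polynomial $K$. A solution that starts on $F=0$ stays on it. Conversely, an irreducible relation satisfied by a nonconstant solution is a sub-equation, because $XF$ vanishes on an arc of $F=0$.

For two polynomials $\mu(a),\nu(a)$ define
$$T=\nu^2-\mu^3,\qquad U=2\mu\nu'-3\mu'\nu,\qquad W=9\mu\mu'^2-4\nu'^2 .$$
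Direct expansion gives
$$3\mu'T=\mu T'-\nu U,\qquad 2\nu'T=\nu T'-\mu^2U,\qquad TW=\mu U^2-T'^2.\tag{4}$$

The following theorem makes the relations of [13] explicit in degree three.

**Theorem 1.** *Let $g\not\equiv0$. Every cubic sub-equation of (1) is a constant multiple of*
$$F=u^3-3\mu u-2\nu,\qquad u=y-A(a),\tag{5}$$
*where $U\not\equiv0$ divides both $T'$ and $W$, and*
$$A=\frac{T'}U,\qquad B=\frac W{6U},\qquad f=B-A',\qquad g=-AB-\mu'.\tag{6}$$
*Conversely, if $U\not\equiv 0$ divides $T'$ and $W$, then (6) defines a polynomial Liénard equation with the sub-equation (5). In this situation*
$$XF=-3BF,\qquad Xu=\mu'-Bu,\qquad 6TB=U(\mu-A^2),\qquad 6Tg=-U\,F(a,0).\tag{7}$$

*Proof.* Let $c(a)$ be the coefficient of $y^3$ in $F$. The terms in $y^4$ of $XF=KF$ show that $c$ divides $c'$. Hence $c$ is constant, and completing the cube gives the form (5).

Put $B=f+A'$ and $G=-AB-g$. Then $Xu=G-Bu$ and $Xa=u+A$, so
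$$XF=-3Bu^3+3(G-\mu')u^2+(3B\mu-3A\mu'-2\nu')u-3\mu G-2A\nu'.$$
This is a multiple of $F$ exactly when it equals $-3BF$. That happens exactly when $G=\mu'$ and
$$6B\mu+3A\mu'+2\nu'=0,\qquad 6B\nu+3\mu\mu'+2A\nu'=0.\tag{8}$$
Eliminating $B$ or $A$ from (8) gives $AU=T'$ and $6BU=W$. If $U\not\equiv0$, these two equations are equivalent to (8).

Suppose that $U\equiv0$. Then $T$ is constant, and it is nonzero because the discriminant of (5) is $-108\,T$. Now (4) gives $\mu'=\nu'=0$, and (8) gives $B=0$. Thus $g=0$, which is excluded.

In the converse direction, $U\not\equiv0$ forces $T\not\equiv0$ by (4), so $F$ is squarefree. The last two identities in (7) follow by putting $T'=AU$ in (4). ∎

We first apply the theorem to solitary waves and kinks.

**Theorem 2.** *Let $q>8$ and $s_\pm=1\pm\sqrt{q+1}$. The equation*
$$\ddot a+(4a^2+3a-1)\,\dot a+a(a-1)\big[(a+1)^3-q\big]=0\tag{9}$$
*has the exact solution*
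$$a=1+\frac{3q(s^2-2s-q)}{s^3+3qs+2q^2},\qquad 
\xi-\xi_0=\sum_{\pm}\frac{\ln|s-s_\pm|}{s_\pm-4}-\sum_{b^3=q}\frac{\ln(b^2-s)}{b(b-2)}.\tag{10}$$
*For $s_-<s<s_+$ this is a solitary wave with a single minimum, and $a\to1$ as $\xi\to\pm\infty$. For $s_+<s<q^{2/3}$ it is a kink from $1$ to $q^{1/3}-1$. Neither solution satisfies a sub-equation of degree less than three.*

*Proof.* Take
$$\mu=q(q+1-a^2),\quad \nu=q^2(q+1-a^3),\quad A=q+(1+a)^2(1-a),\quad B=a(a+1).$$
Substitution shows that (8) holds and that (6) gives (9).

Put $D=s^2-2s-q$ and $E=s^3+3qs+2q^2$. With $u=-q+s(a-1)$, the cubic (5) becomes
$$F=(a-1)^2\big[(a-1)E-3qD\big].$$
So the curve is parametrized by $a=1+3qD/E$ and $y=(a-1)[s-(a+1)^2]$.

At $s=s_\pm$ we have $q=s^2-2s$, and hence
$$E=2s^2(s-1)^2>0,\qquad s^3-q^2=-s^2(s-1)(s-4).\tag{11}$$
In particular $D$ and $E$ are coprime, so $a(s)$ has degree three. Since $s=(u+q)/(a-1)$, the parametrization is birational and $F$ is irreducible. This proves the last assertion.

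Next we use the identity
$$sE^2-(2E+3qD)^2=-(s^3-q^2)(D_sE-DE_s),$$
in which both sides equal
$$s^7-4s^6-6qs^5-5q^2s^4+5q^2s^3+6q^3s^2+4q^4s-q^4 .$$
It turns $\dot a=y$ into
$$\dot s=-D\,(s^3-q^2)/E .$$
By (11), the residue of $d\xi/ds$ at $s_\pm$ is $1/(s_\pm-4)$. If $b^3=q$, then at $s=b^2$ we have $D=b^2(b-2)(b+1)$ and $E=3b^5(b+1)$. So the residue there is $-1/(b(b-2))$, and $a=b-1$. Partial fractions give (10).

Since $s_+>4$, (11) gives $s_+<q^{2/3}$. The polynomial $E$ is increasing, so it is positive for $s\ge s_-$. Thus $\xi(s)$ maps each of the two stated intervals monotonically onto $\mathbb R$, and $a$ has the stated limits.

On $(s_-,s_+)$ we have $a<1$, with $a=1$ at both ends. Each value is therefore taken an even number of times, counted with multiplicity, and so at most twice. Hence there is a single minimum. ∎

We turn to periodic solutions. Let $\mu,\nu$ be real. Where $\mu>0$, put $\varphi=\nu/\mu^{3/2}$, so that
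$$T=\mu^3(\varphi^2-1),\qquad \varphi'=U/(2\mu^{5/2}).\tag{12}$$
If $T>0$, the cubic (5) has one real root. If $T<0$, it has the three real roots
$$u=2\sqrt\mu\,\cos(\vartheta+2\pi j/3),\qquad \vartheta=\tfrac13\arccos\varphi .$$

Call $[a_1,a_2]$ an *oval interval* if $T<0$ in its interior, $T$ has simple zeros at its ends, and $\nu(a_1)\nu(a_2)>0$. Then $\mu>0$ on the interval, and the same two roots merge at both ends. These two roots form a nonsingular oval of the curve, and the third root stays apart from them.

**Theorem 3.** *Let $8<p<513/64$. The equation*
$$\ddot a+(5a^2-66a+27p)\,\dot a+2a(a^2-15a+7p)(a^2-18a+9p)=0\tag{13}$$
*has exactly one periodic orbit, and this orbit is a hyperbolic attracting limit cycle. It is an oval of the irreducible curve (5) of genus one with*
$$A=-a^3+18a^2-13pa+3p^2,$$
$$\mu=L^2M^2-2\varepsilon a^3L,\qquad \nu=L^3M^3-3\varepsilon a^3L^2M+\tfrac12\varepsilon^2a^6,$$
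*where $L=p-a$, $M=3p-4a$ and $\varepsilon=p-8$. On the two halves of the oval, the periodic solution is given by the elliptic integrals*
$$\xi-\xi_0=\int\frac{da}{A-\sqrt\mu\,\cos\vartheta\pm\sqrt{3\mu}\,\sin\vartheta}.\tag{14}$$

*Proof.* **Step 1: invariance.** Put
$$Q=a^2-15a+7p,\qquad R=a^2-18a+9p,\qquad N=LM^2-\varepsilon a^3,\qquad B=2Q .$$
Then
$$A=pM-aR=3L^2-aQ,\qquad pA=LM(p-2a)-\varepsilon a^3 .$$
From $(LM)'=8a-7p$, $(a^3L)'=a^2M$ and $L(8a-7p)-\varepsilon a^2=-pQ$ we obtain
$$\mu'=-2pQM,\qquad \nu'=-3pQN .$$
Using $p+M=4L$, we also find
$$p(N+MA)=2\mu,\qquad N^2-M^2\mu=\varepsilon^2a^6,\qquad 2(N\mu-M\nu)=p\varepsilon^2a^6.\tag{15}$$

The left sides of (8) are $6Q(2\mu-pMA-pN)$ and $6Q(2\nu-pM\mu-pNA)$. The first vanishes by (15). For the second, (15) gives
$$M(2\nu-pM\mu-pNA)=2(M\nu-N\mu)+p(N^2-M^2\mu)=0 .$$
Now (6) gives $g=2aQR$ and the function $f$ in (13).

By (15) and (7),
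$$U=-3p^2\varepsilon^2a^6Q,\qquad T=\tfrac14p^2\varepsilon^2a^6(A^2-\mu),\qquad F(a,0)=aR\,(A^2-\mu).\tag{16}$$
Expanding $\nu^2-\mu^3$ also gives
$$T=\varepsilon^2a^7\big[-L^3M^2+\varepsilon a^2L^2(4a-p)+\tfrac14\varepsilon^2a^5\big].\tag{17}$$
Thus $T$ has degree $12$, has a zero of order $7$ at $a=0$, and is positive for $a\ge p$.

**Step 2: the oval.** We have $Q(7)=Q(8)=7\varepsilon>0$ and $Q(57/8)=7(p-513/64)<0$. So the roots $x_1,x_2$ of $Q$ and the roots $r_{1,2}=9\mp3\sqrt{9-p}$ of $R$ satisfy
$$6<r_1<7<x_1<\tfrac{57}8<x_2<8<p<r_2 .$$

At a root $x$ of $Q$,
$$L=\frac{x(8-x)}7,\quad M=\frac{x(17-3x)}7,\quad \varepsilon=\frac{(x-7)(8-x)}7,\quad A=3L^2 .$$
Hence $A^2-\mu=L^2x^2(8x-57)/7$ there, and so $T(x_1)<0<T(x_2)$.

At $r_1$ we have $A=pM$ and $0<L<p$. So $A^2-\mu=M^2(p^2-L^2)+2\varepsilon a^3L>0$, and $T(r_1)>0$.

Let $(a_1,a_2)$ be the largest interval around $x_1$ on which $T<0$. Its closure lies in $(r_1,x_2)$, where $U$ vanishes only at $x_1$. On this closure $\mu>0$, because $\mu=0$ would force $\nu=T=U=0$.

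By (12) and (16), $\varphi'<0$ to the left of $x_1$ and $\varphi'>0$ to the right. Therefore $\varphi(a_1)=\varphi(a_2)=1$, both zeros of $T$ are simple, and $[a_1,a_2]$ is an oval interval. The oval $\Gamma$ is formed by the two smaller roots.

The only equilibrium over this interval is $(x_1,0)$, and $F(x_1,0)\ne0$ by (16). So $\Gamma$ is a periodic orbit, and $d\xi=da/y$ gives (14).

**Step 3: stability.** Put $Z=u+pM(x_1)$. By (7),
$$XZ+BZ=\Theta,\qquad \Theta=8p\,(a-x_1)^2(a-x_2).\tag{18}$$
On $\Gamma$ we have $6<a<8$ and $u\le\sqrt\mu\le|LM|<24$, whereas $pM(x_1)<-31$. Hence $Z<0$ and $\Theta\le0$ on $\Gamma$. Dividing (18) by $Z$ and integrating gives
$$\oint_\Gamma B\,d\xi=\oint_\Gamma\frac{\Theta}{Z}\,d\xi>0 .$$
The function $F$ is a transversal coordinate along $\Gamma$, and $XF=-3BF$. So the multiplier of $\Gamma$ is $\exp(-3\oint B\,d\xi)<1$ (compare [14]).

**Step 4: uniqueness.** Let $\gamma$ be any periodic orbit. Suppose first that it does not meet $F=0$. Following the method of Gasull and Giacomini [15], we use
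$$X\big(Z|F|^{-1/3}\big)=\Theta\,|F|^{-1/3}.$$
Since $\Theta\le0$ for $a\le x_2$, the orbit must reach $a>x_2$.

At the rightmost point of $\gamma$ we have $g>0$, and at the leftmost point $g<0$. As $g<0$ on $(x_2,r_2)$ and $g>0$ beyond $r_2$, the orbit surrounds $(r_2,0)$. But over $[p,\infty)$ the real curve $F=0$ is an unbounded graph through $(r_2,0)$. It must cross $\gamma$, which is a contradiction.

Thus $\gamma$ lies on $F=0$. It surrounds some equilibrium $(x,0)$, so $F(x,y)$ has two distinct nonzero real roots. This fails for $x=r_1,x_2,r_2$, where $T>0$. It also fails for $x=0$, where $F=y^2(y-9p^2)$. So $x=x_1$, and $\gamma=\Gamma$.

**Step 5: the curve.** By (4), a multiple zero of $T$ is a zero of $U$. Hence $T$ has five simple zeros besides $a=0$. Since $\deg\mu=4$ and $\deg T=12$, the three roots $u$ are unbranched at infinity and their differences grow like $a^2$.

If $F$ were reducible, it would have a polynomial root $u=v(a)$. Then $F_u(v)$ would have degree $4$, and its square would divide $T$. This is impossible, since the only multiple zero of $T$ has order $7$.

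At each of the six zeros of $T$, the order is odd and $\mu\ne0$, so exactly two sheets are exchanged. The Riemann–Hurwitz formula gives genus one. ∎

Because the curve is irreducible, $\Gamma$ lies on no curve of the form (3). The same example also yields curves that are not hyperelliptic even as Riemann surfaces.

**Corollary.** *For each $j\ge1$ there is a real equation (1) with $\deg f=3j-1$ and $\deg g=6j-1$ that has $j$ hyperbolic limit cycles on an irreducible cubic sub-equation of genus $3j-2$. For $j\ge2$ this curve is not birational to a hyperelliptic curve.*

*Proof.* Let $w$ be a large multiple of a real polynomial of degree $j$ with simple real roots. Then no critical value of $w$ is a zero of $T$, and $w$ maps $j$ disjoint intervals diffeomorphically onto $[a_1,a_2]$.

Replace $f,g$ in (13) by $f(w)w'$, $g(w)w'$. Over each of these intervals the new vector field is $w'$ times the old one, so we obtain $j$ hyperbolic limit cycles on $F(w(a),y)=0$.

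The discriminant now has $5j$ simple zeros and $j$ zeros of order $7$. A polynomial whose square divides it has degree at most $3j<4j$. So Step 5 again gives irreducibility, and the genus is $3j-2$. By Castelnuovo's inequality, a curve with functions of degrees two and three has genus at most two. ∎

Finally we show that, if the degrees of $f$ and $g$ are left free, the cubic curve can be prescribed. A subscript $0$ on $T,U,W$ refers to the pair $\mu_0,\nu_0$.

**Theorem 4.** *Let $v^3-3\mu_0(a)v-2\nu_0(a)$ be irreducible over $\mathbb C$, with $\mu_0\not\equiv0$.*

*(i) There are polynomials $k\not\equiv0$ and $A$ such that the birational map $y=A+k^2v$ takes this curve to a sub-equation of a polynomial Liénard equation. Every compact Riemann surface with a meromorphic function of degree three arises in this way.*

*(ii) If $\mu_0,\nu_0$ are real, then $k$ and $A$ can be chosen real so that the oval over every oval interval becomes a hyperbolic attracting limit cycle.*

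*Proof.* (i) We have $U_0\not\equiv0$. Otherwise $\nu_0^2/\mu_0^3$ would be constant, and the cubic would have a root that is a constant multiple of $\nu_0/\mu_0$.

Put $\mu=k^4\mu_0$ and $\nu=k^6\nu_0$. Then $U=k^{10}U_0$, and (6) gives
$$A=\frac{k^2T_0'+12kk'T_0}{U_0},\qquad B=\frac{k^2W_0-24kk'T_0'-144k'^2T_0}{6U_0}.\tag{19}$$
Both are polynomials whenever $U_0^2$ divides $k$, so Theorem 1 applies. By (7), $g\not\equiv0$.

For the second assertion, let $a$ be a function of degree three on the surface. The function field is generated over $\mathbb C(a)$ by an element $v$ of trace zero that is integral over $\mathbb C[a]$. If its minimal polynomial has $\mu_0\equiv0$, replace $v$ by $v+v^2$. This has trace zero, and its coefficient $\mu_0$ is $2\nu_0\not\equiv0$.

(ii) The calculations in Theorem 1 and formula (19) remain valid for analytic $k$. We first construct an analytic $k$ near each oval interval $I=[a_1,a_2]$, and then approximate it by a polynomial.

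Near $I$ write the three roots as $2\sigma$ and $-\sigma\pm\sqrt{H_0}$. Here $\sigma$ and $H_0$ are real analytic, and $H_0$ is positive inside $I$ with simple zeros at the ends. At the ends, (4) shows that $U_0\ne0$ and $\sigma=\nu_0/\mu_0=T_0'/U_0$.

Hence, for any real analytic $\alpha$ that equals $\sigma$ at the ends, the equation
$$12\,T_0\,k'/k=\alpha U_0-T_0',\qquad k(a_1)=1,$$
has an analytic solution $k$ that is positive on $I$. By (19), $A=k^2\alpha$. The function $B$ is also analytic near $I$: use (19) at the ends and (7) in the interior.

Let $k_0$ be the solution for $\alpha=\sigma$, and take $\alpha=\sigma+\delta\,a\,k_0^2H_0$ with $\delta>0$ small. The oval becomes
$$y=S\pm\sqrt H,\qquad H=k^4H_0,\qquad S=\delta H\psi,\qquad \psi=a\,k_0^2/k^2 .$$
Both branches satisfy $yy'+fy+g=0$. Subtracting and adding these two equations gives the formulas for $f$ and $g$ in (3).

For small $\delta$, the oval meets $y=0$ only at the ends of $I$, where $g=-H'/2\neq0$. So it is a periodic orbit. Its characteristic exponent is
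$$-\oint f\,d\xi=-\int_I\frac{2f\sqrt H}{H-S^2}\,da
=2\delta\int_I\frac{H\psi'+\frac32H'\psi}{\sqrt H\,(1-\delta^2H\psi^2)}\,da .$$
As $\delta\to0$ we have $\psi\to a$, together with its derivative. Integration by parts shows that the exponent is $-4\delta\int_I\sqrt H\,da+o(\delta)$. Fix $\delta$ so that it is negative for every $I$, and call the resulting function $k_*$.

The oval intervals are pairwise disjoint. Write $U_0=U_1U_2$, where $U_1$ contains exactly the zeros of $U_0$ that lie on these intervals. Let $\Omega$ be a union of thin disjoint closed rectangles around the intervals, on which $k_*$ is holomorphic and $U_2\ne0$.

Hermite interpolation gives $k_*/U_2^2=P+U_1^2\chi$, with $P$ a real polynomial and $\chi$ holomorphic on $\Omega$. By Runge's theorem there are real polynomials $\chi_i$ converging to $\chi$ uniformly on a neighbourhood of $\Omega$. Put
$$k_i=U_2^2\,(P+U_1^2\chi_i).$$

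For $k=k_i$, the numerators in (19) are divisible by $U_2$. They are also divisible by $U_1$, because $k_i\equiv k_*$ modulo $U_1^2$ and the functions $A,B$ belonging to $k_*$ are analytic. Thus $A_i$ and $B_i$ are polynomials. They converge to $A$ and $B$ on $\partial\Omega$, and hence on $\Omega$ by the maximum principle.

The corresponding vector fields therefore converge in $C^1$ near each oval, and their invariant ovals converge as well. A hyperbolic limit cycle persists under a small $C^1$ perturbation, and remains the only closed orbit in a fixed neighbourhood. For large $i$, the invariant oval lies in this neighbourhood and contains no equilibrium. So it is that limit cycle. ∎

## 3. Applications

In the following examples, $(f,g)$ is the pair in (9) or in (13), and $u(x,t)=a(\xi)$ with $\xi=x-vt$.

**Example 1.** Consider the generalized Pochhammer–Chree equation with a strain-dependent viscosity,
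$$u_{tt}-u_{ttxx}-\big(\Sigma(u)+\eta(u)u_t\big)_{xx}=0.\tag{20}$$
For $\eta=0$ and an odd quintic $\Sigma$, this is the equation treated in [2]. Integrating twice with zero constants gives, for $v\neq0$,
$$\ddot a-\frac{\eta(a)}v\,\dot a+\frac{\Sigma(a)}{v^2}-a=0 .$$
This is (1) when $\eta=-vf$ and $\Sigma=v^2(u+g)$.

For instance, let $q>8$ and take
$$\eta=4u^2+3u-1,\qquad \Sigma=u+u(u-1)\big[(u+1)^3-q\big].$$
Then (20) has the solitary wave and the kink (10), with $\xi=x+t$. With the coefficients of (13), it has the periodic wave (14).

**Example 2.** The reaction–convection–diffusion equation
$$u_t=u_{xx}+\kappa(u)u_x+g(u)$$
reduces to (1) with $f=\kappa+v$.

For $\kappa=5u^2-66u+\kappa_0$ and the reaction term $g$ of (13), the speed $v=27p-\kappa_0$ gives the wave train (14). By Theorem 3, it is the only nonconstant periodic wave of that speed, up to translation.

For $\kappa=4u^2+3u+\kappa_0$ and the reaction term $g$ of (9), the speed $v=-1-\kappa_0$ gives the pulse and the front (10).

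**Example 3.** The compound KdV–Burgers equation
$$u_t+\big(g(u)+cu\big)_x+\big(f(u)u_x\big)_x+u_{xxx}=0$$
reduces to (1) for $v=c$ after one integration. It therefore has the waves (10) or (14), according to the choice of $(f,g)$. With the coefficients from the Corollary, it has $j$ exact periodic waves of the same speed.

## 4. Conclusions

The exact solutions of the undamped equation (2) all come from a sub-equation of degree two. We have described the sub-equations of degree three for every polynomial Liénard equation, and shown that they realize every trigonal curve. For a quintic force and quadratic damping, they give a solitary wave, a kink, and a unique attracting limit cycle that is algebraic but not of the hyperelliptic form (3).

The new solutions are given parametrically or by a quadrature, and the stability proved here concerns the ordinary differential equation only. We have not listed all quintic equations with a cubic sub-equation. We also do not know whether a limit cycle of (1) can lie on an irreducible sub-equation of degree four or more.

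## References

[1] A. Gasull, H. Giacomini, Explicit traveling waves and invariant algebraic curves, arXiv:1305.2775.

[2] G.-Q. Xu, New explicit exact solutions for the Liénard equation and its applications, arXiv:1003.2921.

[3] S. N. Behera, A. Khare, Pramana 15 (1980) 245.

[4] B. Dey et al., Exact solutions to the generalized Lienard equations, arXiv:hep-th/9510054.

[5] H. Żołądek, Algebraic invariant curves for the Liénard equation, Trans. Amer. Math. Soc. 350 (1998) 1681.

[6] J. C. Wilson, Algebraic periodic solutions of Liénard equations, Contrib. Differential Equations 3 (1964) 1.

[7] J. Llibre, X. Zhang, On the algebraic limit cycles of Liénard systems, Nonlinearity 21 (2008) 2011.

[8] C. Liu, G. Chen, J. Yang, On the hyperelliptic limit cycles of Liénard systems, Nonlinearity 25 (2012) 1601.

[9] X. Qian, J. Yang, On the number of hyperelliptic limit cycles of Liénard systems, arXiv:1710.04796.

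[10] M. V. Demina, Invariant algebraic curves for Liénard dynamical systems revisited, Appl. Math. Lett. 84 (2018) 42.

[11] M. V. Demina, Necessary and sufficient conditions for the existence of invariant algebraic curves, Electron. J. Qual. Theory Differ. Equ. 2021, No. 48.

[12] M. V. Demina, C. Valls, On the Poincaré problem and Liouvillian integrability of quadratic Liénard differential equations, Proc. Roy. Soc. Edinburgh Sect. A 150 (2020) 3231.

[13] J. Giné, J. Llibre, A characterization of the generalized Liénard polynomial differential systems having invariant algebraic curves, Chaos Solitons Fractals 158 (2022) 112075.

[14] H. Giacomini, M. Grau, On the stability of limit cycles for planar differential systems, J. Differential Equations 213 (2005) 368.

[15] A. Gasull, H. Giacomini, Number of limit cycles for planar systems with invariant algebraic curves, arXiv:2210.15803.
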